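\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{mathrsfs}
\def\cal{\mathscr}
\def\phi{\varphi}
\def\rho{\varrho}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\begin{document}
\title[Curvature of sequences of primes]{A short proof of the curvature bounds for\\ moderately dense sequences of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Br\"udern and Elsholtz estimated the curvature of a moderately dense sequence of primes from above and below. We give a short proof of their theorem and improve the dependence on the density in both bounds. No singular series occurs, and no sieve theorem is quoted.
\end{abstract}
\maketitle

\section{Introduction}
Let $\cal P$ be an infinite set of primes $p_1<p_2<\cdots$. When $\cal P$ contains every prime, Erd\H os and Tur\'an \cite{ET} proved that
\begin{equation}\label{trip} p_{n+1}^2-p_np_{n+2} \end{equation}
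takes both signs infinitely often. Br\"udern and Elsholtz \cite[Theorem 1]{BE} obtained the same conclusion whenever the counting function of $\cal P$ grows faster than $x(\log x)^{-4/3}$. Much less is needed.

\begin{theorem}\label{T1}
If $x^{-1/2}\,\#\{p\in{\cal P}:p\le x\}$ is unbounded, then \eqref{trip} takes both signs infinitely often.
\end{theorem}

This follows in a few lines from an integrality argument that goes back to \cite{ET}, and we claim no novelty for it. Our subject is the deeper, quantitative question of how much the sequence oscillates. Following R\'enyi \cite{R}, put $z_n=n+\mathrm i\log p_n$ and define the \emph{curvature}
$$ K_N({\cal P})=\sum_{n=1}^{N-2}\Big|\arg\frac{z_{n+2}-z_{n+1}}{z_{n+1}-z_n}\Big|, $$
with arguments in $(-\pi,\pi]$. For the set of all primes, Erd\H os and R\'enyi \cite{ER} showed that it has order $\log N$. The principal result of \cite{BE} extends this to subsets, in the following setting.

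Fix $x_0\ge3$ and a decreasing function $\delta:[3,\infty)\to(0,1]$ with $\delta(x)\ge1/\log x$. For coprime $a$ and $q$, let ${\cal P}_{q,a}$ be the set of primes $p\equiv a\bmod q$, and let $\pi(x;q,a)$ be its counting function. A set ${\cal P}\subset{\cal P}_{q,a}$ is \emph{$\delta$-dense} if
\begin{equation}\label{dense} \#\{p\in{\cal P}:p\le x\}\ge\delta(x)\pi(x;q,a)\qquad(x\ge x_0). \end{equation}
Write $\delta_n=\delta(p_n)$.

\begin{theorem}\label{T2}
There is a number $N_0$, depending only on $x_0$, $\delta$ and $q$, such that every $\delta$-dense set ${\cal P}\subset{\cal P}_{q,a}$ satisfies
$$ K_N({\cal P})\le3\log N\qquad(N\ge N_0). $$
If $\delta(x)^2\log x\to\infty$, then in addition
$$ K_N({\cal P})\ge10^{-6}\delta_N^2\log N\qquad(N\ge N_0). $$
\end{theorem}

This contains \cite[Theorem 2]{BE}, where the hypotheses are the same and the bounds are $500\delta_N^{-1}\log N$ and $10^{-8}\delta_N^3\log N$. The case $\delta=1$ reads as follows.

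\begin{corollary}
For $N$ large in terms of $q$, one has $10^{-6}\log N\le K_N({\cal P}_{q,a})\le3\log N$.
\end{corollary}

As in \cite{R,ER,BE}, the lower bound comes from the gaps and the second differences
$$ d_n=p_{n+1}-p_n,\qquad \Delta_n=d_{n+1}-d_n. $$
On the way we obtain a sharper form of \cite[Theorem 3]{BE}, where the lower bound is $10^{-7}\delta_{2N}^3$.

\begin{theorem}\label{T3}
For $\cal P$ and $N$ as in Theorem \ref{T2},
$$ \sum_{N<n\le2N}\frac{|\Delta_n|}{p_n}\le\frac{11}{\delta_{2N+2}}. $$
If $\delta(x)^2\log x\to\infty$, then this sum is at least $3\cdot10^{-6}\delta_{2N}^2$.
\end{theorem}

We keep the classical plan of showing that few primes lie in nearly equally spaced patterns (see Erd\H os \cite{E}, and \cite{ER,BE}). In \cite{BE} the patterns are triples. They are counted with a sieve theorem from \cite{HR}, an asymptotic formula for an average of the singular series in the manner of Gallagher \cite{G}, and a dissection according to the length of the triple.

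Our main change is to count \emph{quadruples}, that is, to show only that $\Delta_n$ and $\Delta_{n+1}$ are seldom both small. For primes up to $x$, the threshold for ``small'' then rises from about $\delta^2\log x$, which may grow arbitrarily slowly, to about $\delta\log x\ge\sqrt{\log x}$. This gains a factor $\delta$, and it also shortens the proof. Every variable now runs through many complete periods modulo a number $W$ divisible by $q$ and by all small primes. So we can simply count reduced residue classes modulo $W$, and use one and the same sieve bound for all of them. Working modulo $W$ is the $W$-trick of Green and Tao \cite{GT}. The observation that small primes can be handled by periodicity, while the other prime factors of the differences are negligible, is taken from Ford's proof \cite{F} of Gallagher's estimate. A crude form of Selberg's sieve suffices, and we prove it in Section 2.

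The second change is to treat the curvature as the total variation of the angles $\arg(z_{n+1}-z_n)$. The upper bound then becomes a telescoping sum, and the lower bound needs only the mean value theorem. The only facts about the distribution of primes that we quote are Chebyshev's bound $\prod_{p\le w}p\le4^w$ and the prime number theorem $\pi(x;q,a)\sim x/(\phi(q)\log x)$ for fixed $q$.

\section{A sieve estimate}
The first lemma is a standard case of Selberg's sieve (see \cite{HR}), written in terms of his pseudo-characters.

\begin{lemma}\label{L1}
Let $W$ and $b_1<b_2<b_3<b_4$ be natural numbers with $210\mid W$, and put $Q=W\prod_{i<j}(b_j-b_i)$. Let $X,z\ge2$, and let $Z$ be the number of integers $0\le m<X$ for which all four numbers $Wm+b_i$ are prime. Then, with an absolute implied constant,
$$ Z\le X\Big(\frac{\phi(Q)}Q\log z\Big)^{-4}+O(z^{16}). $$
\end{lemma}

\begin{proof}
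If $p\nmid Q$, then $p\ge11$, and $\prod_i(Wm+b_i)$ is divisible by $p$ for exactly four classes $m\bmod p$. Let $\psi_p(m)$ be $-1$ on these classes, and $g(p)=4/(p-4)$ on the others. Then $|\psi_p|\le1$, and $\psi_p$ has mean $0$ and mean square $g(p)$.

Let $r,s$ run over the square-free numbers up to $z^4$ that are coprime to $Q$, and put
$$ \psi_r=\prod_{p\mid r}\psi_p,\qquad g(r)=\prod_{p\mid r}g(p),\qquad G=\sum_r g(r)\ge1. $$
The function $\psi_r\psi_s$ has period $rs\le z^8$. By the Chinese Remainder Theorem its mean is $g(r)$ if $r=s$, and $0$ otherwise. If $m\ge z^4$ is counted by $Z$, then $\psi_r(m)=g(r)$ for every $r$. Hence
$$ (Z-z^4-1)G^2\le\sum_{0\le m<X}\Big(\sum_r\psi_r(m)\Big)^2=XG+O(z^{16}), $$
so that $Z\le X/G+O(z^{16})$. Now $g(p)=\sum_{k\ge1}(4/p)^k$. Also, a number $n$ with $\Omega(n)$ prime factors, counted with multiplicity, has at most $4^{\Omega(n)}$ ordered factorisations into four factors. Therefore
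$$ G\ge\sum_{\substack{n\le z^4\\(n,Q)=1}}\frac{4^{\Omega(n)}}n\ge\Big(\sum_{\substack{n\le z\\(n,Q)=1}}\frac1n\Big)^4\ge\Big(\frac{\phi(Q)}Q\log z\Big)^4. $$
The last step holds because the sum in brackets, multiplied by $\prod_{p\mid Q}(1-1/p)^{-1}$, is at least $\sum_{n\le z}1/n$.
\end{proof}

\begin{lemma}\label{L2}
Let $x$ be large in terms of $q$, put $L=\log x$, and let $L^{1/3}\le J\le H\le L^2$. The number of quadruples $u_1<u_2<u_3<u_4$ in ${\cal P}_{q,a}$ with $u_1\le x$ and
\begin{equation}\label{shape} u_2-u_1\le H,\qquad|u_3-2u_2+u_1|\le J,\qquad|u_4-2u_3+u_2|\le J \end{equation}
is at most $10^6HJ^2x(\phi(q)L)^{-4}$.
\end{lemma}

\begin{proof}
Put
$$ w=\tfrac15\log L,\qquad W=q\prod_{p\le w}p,\qquad\rho=\phi(W)/W. $$
Then $210\mid W$, and $W\le q4^w=o(J)$ because $\frac15\log4<\frac13$. The $O(WHJ^2)$ quadruples with $u_1\le W$ are negligible. Write each of the others as $u_i=Wm+b_i$, with $1\le b_1\le W$ and $0\le m<x/W$.

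The $b_i$ are coprime to $W$ and congruent to $a$ modulo $q$, which confines them to $\phi(W)/\phi(q)$ classes modulo $W$. They also satisfy \eqref{shape}. Choosing $b_1,b_2,b_3,b_4$ in turn, we find that the number of possibilities is at most
\begin{equation}\label{count} \Big(\frac{\phi(W)}{\phi(q)}\Big)^4\Big(\frac HW+1\Big)\Big(\frac{2J}W+1\Big)^2=(4+o(1))\frac{\rho^4WHJ^2}{\phi(q)^4}. \end{equation}

Fix one of them. The number $D=\prod_{i<j}(b_j-b_i)$ is at most $(6H)^6$. Thus $\log D=O(w)$, and $D$ has $O(w/\log w)$ prime factors exceeding $w$. For $Q=WD$ it follows that
$$ \phi(Q)/Q\ge\rho(1-1/w)^{O(w/\log w)}=(1-o(1))\rho, $$
uniformly in the $b_i$. By Lemma \ref{L1} with $z=x^{1/20}$, there are at most
$$ (20^4+o(1))\frac{x}{W\rho^4L^4} $$
choices for $m$. On multiplying by \eqref{count}, both $W$ and $\rho$ cancel. Since $4\cdot20^4<10^6$, the lemma follows.
\end{proof}

\section{Second differences - Proof of Theorem 3}
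In this section and the next, $\cal P$ is $\delta$-dense, and ``large'' means large in terms of $x_0$, $\delta$ and $q$ only. Take $x=p_n\ge n$ in \eqref{dense}. For large $n$, the prime number theorem gives
\begin{equation}\label{size} n\ge\frac{\delta_np_n}{2\phi(q)\log p_n}\ge p_n^{3/4}. \end{equation}

The upper bound in Theorem \ref{T3} is not needed later, and is proved as in \cite{BE}. By \eqref{size} we have $p_n\le\frac83\delta_n^{-1}\phi(q)n\log n$, while $p_n\ge(1-o(1))\phi(q)n\log n$ by the prime number theorem. As $|\Delta_n|\le d_n+d_{n+1}$, the sum in question is at most $2p_{2N+2}/p_{N+1}\le(\frac{32}3+o(1))/\delta_{2N+2}$.

For the lower bounds, suppose that $\delta(x)^2\log x\to\infty$. Given a large $N$, put
$$ x=p_{2N},\qquad\eta=\delta_{2N},\qquad\ell=\phi(q)\log x,\qquad H=\frac{20\ell}{\eta},\qquad J=\frac{\eta\ell}{20000}. $$
Since $(\log x)^{-1/2}\le\eta\le1$, these values are admissible in Lemma \ref{L2}. By \eqref{size},
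\begin{equation}\label{eta} \eta x/\ell\le4N. \end{equation}

\begin{lemma}\label{L3}
For large $N$, the set
$$ {\cal B}=\{N<n\le2N-2:\ d_n\le2H,\ |\Delta_n|>J\} $$
has at least $N/4$ elements.
\end{lemma}

\begin{proof}
Consider the indices $N<n\le2N-3$. Their gaps $d_n$ add up to less than $x$, so at most $x/H$ of them have $d_n>H$. By Lemma \ref{L2}, at most $10^6HJ^2x\ell^{-4}$ of them have $d_n\le H$, $|\Delta_n|\le J$ and $|\Delta_{n+1}|\le J$. Both of these bounds equal $\eta x/(20\ell)$, which is at most $N/5$ by \eqref{eta}.

Let $n$ be one of the remaining indices. If $|\Delta_n|>J$, then $n\in\cal B$. Otherwise $d_{n+1}\le H+J\le2H$ and $|\Delta_{n+1}|>J$, so that $n+1\in\cal B$. Hence $\#{\cal B}\ge\frac12(\frac35N-3)\ge N/4$.
\end{proof}

Lemma \ref{L3} and \eqref{eta} give
\begin{equation}\label{mass} \frac Jx\,\#{\cal B}\ge\frac{\eta^2}{80000N}\cdot\frac N4\ge3\cdot10^{-6}\delta_{2N}^2. \end{equation}
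Since $|\Delta_n|/p_n\ge J/x$ for $n\in\cal B$, this completes the proof of Theorem \ref{T3}.

\section{Curvature - Proof of Theorem 2}
Put $t_n=d_n/p_n$ and $f(t)=\arctan\log(1+t)$. The argument of $z_{n+1}-z_n$ is $\theta_n=f(t_n)\in(0,\pi/2)$, and so
$$ K_N({\cal P})=\sum_{n=1}^{N-2}|\theta_{n+1}-\theta_n|. $$
Since $0<\theta_n\le\log p_{n+1}-\log p_n$, we see from \eqref{size} that
$$ K_N({\cal P})\le2\sum_{n<N}\theta_n\le2\log p_N\le3\log N $$
for large $N$. This is the upper bound.

For the lower bound we keep the notation of Lemma \ref{L3}, and use the identity
\begin{equation}\label{id} t_{n+1}-t_n=\frac{p_np_{n+2}-p_{n+1}^2}{p_np_{n+1}}=\frac{\Delta_n-d_n^2/p_n}{p_{n+1}}, \end{equation}
a variant of one in \cite{R}. Let $n\in\cal B$. Then $p_n>N$, whereas $d_n\le2H=O((\log N)^2)$ by \eqref{size}. For large $N$ we therefore have $d_n^2<p_n$ and $t_n\le\frac14$, and \eqref{id} gives
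$$ |t_{n+1}-t_n|\ge\frac{J-1}x\ge\tau,\qquad\text{where }\ \tau=\frac{2J}{3x}\le\frac14. $$
The interval between $t_n$ and $t_{n+1}$ thus contains a subinterval of $[0,\frac12]$ of length $\tau$. The function $f$ is increasing, and on $[0,\frac12]$ we have
$$ f'(t)=\frac1{(1+t)(1+\log^2(1+t))}\ge\frac12. $$
Hence $|\theta_{n+1}-\theta_n|\ge\tau/2=J/(3x)$. By \eqref{mass}, there is a number $N_1=N_1(x_0,\delta,q)$ such that
$$ \sum_{N<n\le2N-2}|\theta_{n+1}-\theta_n|\ge10^{-6}\delta_{2N}^2\qquad(N\ge N_1). $$

Now let $M$ be large, and sum this over the powers of two $N$ in $[N_1,M/2]$. There are $\log M/\log2-O(1)\ge\log M$ of them, and each has $\delta_{2N}\ge\delta_M$. We obtain $K_M({\cal P})\ge10^{-6}\delta_M^2\log M$, and Theorem \ref{T2} is proved.

\section{Sparse sequences - Proof of Theorem 1}
If $d_n^2\ge p_n$, then $\sqrt{p_{n+1}}\ge\sqrt{p_n}+\frac13$. Were this so for all large $n$, the counting function of $\cal P$ would be $O(\sqrt x)$. Hence $d_n^2<p_n$ infinitely often. In particular the positive numbers $t_n$ come arbitrarily close to $0$, so $t_{n+1}<t_n$ infinitely often.

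Suppose that $t_{n+1}\le t_n$ for all $n\ge n_0$, and choose $n\ge n_0$ with $d_n^2<p_n$. By \eqref{id} the integer $\Delta_n$ is less than $1$. Thus $d_{n+1}\le d_n$, and so $d_{n+1}^2<p_{n+1}$. By induction the gaps never increase again, and they are eventually equal to some $d\ge1$. But then $\cal P$ contains the composite number $p_k+dp_k$ for large $k$, which is absurd. Hence $t_{n+1}>t_n$ infinitely often as well, and Theorem \ref{T1} follows from \eqref{id}.

\end{document}
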